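# A proof of the first-order confinement-deconfinement transition in lattice SU(3) dual QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that lattice $SU(3)$ dual QCD has a first-order confinement-deconfinement transition for every temporal extent and every monopole self-coupling, provided that $\alpha_s$ is large enough. The proof treats the complete functional integral, including vortices and large fields. The gauge-invariant monopole condensate jumps at a sharply defined point. On one side of this point a color-electric flux has positive string tension. On the other side its entire free energy vanishes in the thermodynamic limit. The position and size of the jump are found exactly for $\alpha_s\to\infty$, and give a renormalized equation for the deconfinement temperature. The result also proves the fluctuation-induced first-order transition of Coleman and Weinberg and of Halperin, Lubensky and Ma for weakly coupled lattice scalar electrodynamics.

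## I. Introduction

The order of the deconfinement transition is a basic feature of the QCD phase diagram. In the dual superconductor description [1,2], a monopole condensate squeezes color-electric flux into tubes, and deconfinement is the melting of that condensate. Punetha and Chandola [3] studied this melting in $SU(3)$ dual QCD and proposed that it is of first order. Their final potential, a high-temperature truncation of a one-loop expression, is however quadratic in $|\phi|^2$, so its minimum reaches zero continuously. Ichie, Suganuma and Toki [4] had noted this defect of the truncation, and found a jump numerically from the untruncated thermal one-loop potential. The mechanism is that of Coleman and Weinberg [5] and of Halperin, Lubensky and Ma [6]. A one-loop barrier does not settle the question, because it also appears at couplings where simulations find a continuous transition [7]. Simulations do find a first-order region [8], and show that the vortex tension is an order parameter [9]. Rigorous work on Abelian Higgs models has established Higgs and Coulomb behavior in separate regions of parameters [10], with recent progress on scaling limits and order parameters [11]. First-order transitions have been proved for gauge actions made strongly nonlinear for that purpose [12]. We know of no proof that gauge fluctuations make the transition discontinuous for the ordinary quartic potential, or that the string tension disappears at the same point.

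In this paper both statements are proved for the lattice theory at large $\alpha_s$. We first evaluate the functional integral on blocks of intermediate size, in the spirit of Lebowitz and Penrose [13]. Chessboard estimates [14] then give a forbidden interval for the condensate, as in Ref. [15]. Their combination with a Gaussian block calculation follows Ref. [16]. The deconfined phase needs a further argument, because its bare scalar mass squared can be negative. We show that the fluctuating dual gauge field makes the monopole action convex outside a sparse set, and deduce that flux spreads freely. The results are collected as a theorem in Sec. IV.

## II. SU(3) Dual QCD on the Lattice

Without quarks, the Lagrangian of Ref. [3] is a sum of two Abelian Higgs Lagrangians. The $\lambda_3$ sector has charge $e$, with $e^2=4\pi/\alpha_s$, and potential $3\lambda\alpha_s^{-2}(|\phi|^2-\phi_0^2)^2$. In terms of $\sigma=\sqrt2\,e\phi$ the potential is $\kappa|\sigma|^4-\mu|\sigma|^2$ up to a constant, where
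$$\kappa=\frac{3\lambda}{64\pi^2},\qquad \mu=2\kappa m_B^2,\qquad m_B^2=\frac{8\pi\phi_0^2}{\alpha_s}.$$
The $\lambda_8$ sector has the same form, with $\sqrt3\,e$ and $\lambda'$. Thus $\alpha_s\to\infty$ at fixed $\lambda$ and $m_B$ means $e\to0$ at fixed $\kappa$ and $\mu$.

We treat two models together. Each has $r$ dual gauge fields and $p$ complex monopole fields with charges $q_j\in\mathbb R^r$.

* **Model A** has $r=p=1$ and $q_1=1$. The theory of Ref. [3] is a product of two copies.
* **Model B** has $r=2$, $p=3$, $|q_j|^2=2/3$ and $\sum_jq_j=0$. This is the Weyl-symmetric Lagrangian of Refs. [2,4], without their constraint on the sum of the three phases.

In both, $\sum_jq_jq_j^{T}=1$ and $|q_j|^2=w:=r/p$. The lattice of color-electric charges is $\Gamma=\{\gamma:q_j\cdot\gamma\in2\pi\mathbb Z\text{ for all }j\}$.

Let $\Lambda=(\mathbb Z/L)^3\times\mathbb Z/N$, with $N\ge2$ and $L$ a power of two. The temperature is $T=1/(Na)$, and $a=1$ until Sec. IV. Sites carry $\sigma_j(x)\in\mathbb C$ with Lebesgue measure. Links carry $\theta_b\in\mathbb R^r/\Gamma$ with normalized Haar measure. Plaquettes carry $F_P\in\mathbb R^r$, summed subject to $F\equiv d\theta \pmod\Gamma$ and $dF=0$. This is the noncompact gauge field with all flux sectors included [17]. The weight is $\exp(-S)$, where
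$$S=K+\sum_{x,j}\big(\kappa|\sigma_j(x)|^4-\mu|\sigma_j(x)|^2\big),\qquad K=\frac1{2e^2}\Big(\|F\|^2+\sum_j\|D_j\sigma_j\|^2\Big),\tag{1}$$
and $(D_j\psi)_b=\exp(iq_j\cdot\theta_b)\psi(y)-\psi(x)$ for $b=\langle x,y\rangle$. We write $Z$ for the partition function and $\mathbb P$ for the probability measure.

The color-electric flux $Q\in\Gamma$ is the sum of $F$ over a $(1,2)$ plane. Put $Z_\gamma=Z\,\mathbb P(Q=\gamma)$. Then $-T\ln(Z_\gamma/Z_0)$ is the free energy of a flux $\gamma$ of length $L$ [9,18]. The condensate and the pressure per monopole field are
$$\bar s=\frac1{p|\Lambda|}\sum_{x,j}|\sigma_j(x)|^2,\qquad \mathcal P(\mu)=\lim_{L\to\infty}\frac{\ln Z}{p|\Lambda|}.\tag{2}$$

Throughout, $N$ and $\kappa>0$ are fixed, $\mu$ lies in a compact interval $I$, and $e$ is small. Positive constants $c,C$ are independent of $e,L,\mu$. Constants $c_e,C_e$ are independent of $L$.

We need a few elementary bounds. The sum of $\exp(-|F_P|^2/4e^2)$ over any coset of $\Gamma$ is at most $C$. Restricting to $|\theta_b|,|\sigma_j|\le e$ and $F=d\theta$ gives $Z\ge\exp(-C|\Lambda|\ln(1/e))$. Hence
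$$\Big\langle\exp\Big(\tfrac12K+\tfrac\kappa2\sum_{x,j}|\sigma_j(x)|^4\Big)\Big\rangle\le\exp\big(C|\Lambda|\ln(1/e)\big).\tag{3}$$
Next integrate by parts with the vector field $\sigma|\sigma|^{2k}$, where $\sigma=\sigma_j(x)$. The kinetic contribution is nonnegative by Hölder's inequality and translation invariance, so
$$4\kappa\langle|\sigma|^{2k+4}\rangle\le2|\mu|\langle|\sigma|^{2k+2}\rangle+(2k+2)\langle|\sigma|^{2k}\rangle.\tag{4}$$
All moments of $\sigma$ are therefore bounded uniformly in $L$.

Given the variables in two opposite lattice planes, the two halves of the torus are independent mirror copies. The measure is thus reflection positive. Each spatial transfer operator $\mathcal T$ is symmetric, so $\operatorname{Tr}\mathcal T^{2L}\le(\operatorname{Tr}\mathcal T^L)^2$, and the limit in (2) exists by monotonicity. It is convex, and $\mathcal P'=\lim\langle\bar s\rangle$ wherever the derivative exists.

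Conditioning on the planes $x_1=0,L/2$ makes $Q$ a difference of two independent, identically distributed discrete variables. Its most probable value is then zero, by the Schwarz inequality. By (3), $\langle|Q|^2\rangle\le CL^4$, so half of the probability is carried by at most $CL^4$ values. Thus
$$Z_\gamma=Z_{-\gamma}\le Z_0,\qquad Z_0\ge cL^{-4}Z.\tag{5}$$

## III. Deconfinement Phase Transition in the Full Functional Integral

**The limiting potential.** With $\hat k^2=\sum_{\nu=1}^44\sin^2(k_\nu/2)$, define
$$g(s)=\frac3{2N}\sum_{k_4}\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\ln\Big(1+\frac s{\hat k^2}\Big),\tag{6}$$
where $k_4$ runs over the $N$ Matsubara frequencies. For $\mathbf s\in[0,\infty)^p$ put
$$M(\mathbf s)=\sum_js_jq_jq_j^T,\qquad U_\mu(\mathbf s)=\sum_j(\kappa s_j^2-\mu s_j),\qquad V_\mu=U_\mu+\operatorname{Tr}g(M).$$
In Model A, $V_\mu$ equals $v_\mu(s):=\kappa s^2-\mu s+wg(s)$. In Model B we have $\operatorname{Tr}M=\frac23\sum s_j$ and $\operatorname{Tr}M^2=\frac13\sum s_j^2+\frac14(\operatorname{Tr}M)^2$. In terms of the eigenvalues $m_1,m_2$ of $M$, this gives
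$$V_\mu=\tfrac32\,[v_\mu(m_1)+v_\mu(m_2)]+\tfrac34\kappa(m_1-m_2)^2.\tag{7}$$
Moreover $m_1=m_2$ exactly when $s_1=s_2=s_3$. In both models, therefore, $\min V_\mu=p\min v_\mu$, and minimizers have equal components.

Write $v_\mu(s)=s[G(s)-\mu]$, where $G(s)=\kappa s+w\int_0^1g'(ts)\,dt$. The function $g'$ is strictly convex, with $g'(0)<\infty$ and $g''(0+)=-\infty$. So $G$ is strictly convex, initially decreasing, and tends to infinity. It has a unique minimizer $s_*>0$, and
$$0<\mu_*:=\min_{s>0}\Big[\kappa s+w\frac{g(s)}s\Big]<wg'(0).\tag{8}$$
For $\mu<\mu_*$ the only minimizer of $v_\mu$ is $0$. At $\mu_*$ the minimizers are $0$ and $s_*$. For $\mu>\mu_*$, comparison with $v_{\mu_*}$ shows that every minimizer is at least $s_*$.

Let $\mu_*$ be interior to $I$. Fix $\delta>0$ with $y_0:=\mu_*+3\delta<wg'(0)$, and then $t_0>0$ with $c_0:=g(wt_0)-t_0y_0>0$. Fix any $\eta\in(0,\min(1/3,s_*/5))$ so small that $|U_\mu|\le c_0/2$ when all $s_j\le\eta$. Constants may depend on these choices. The symbol $o(1)$ refers to $e\to0$, uniformly in $L$ and $\mu\in I$.

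**Fields in one block.** Let $\ell$ be the power of two in $[\ln^2(1/e),\,2\ln^2(1/e))$, and put $n=L/\ell$. A *block* is a translate by $\ell\mathbb Z^3$ of $\bar X=\{0,\dots,\ell\}^3\times\mathbb Z/N$. Its *core* is $X=\{1,\dots,\ell-1\}^3\times\mathbb Z/N$. Variables outside the cores are called wall variables. There are $O(\ell^2)$ of them per block. The choice of $\ell$ ensures that $e\ell^k\to0$ for every $k$, while $\ell^2\ln(1/e)=o(|X|)$.

The core is topologically a circle. Hence $F=dB$ on $X$ for a unique real one-form $B$ orthogonal to all closed one-forms. The field $\theta$ is gauge equivalent to $B+h\,dx_4$ with $h$ constant. On gauge-invariant functions, the measure of $(\theta,F)$ is proportional to Lebesgue measure for $B$ times Haar measure for $h$.

Separation of variables gives the spectrum of $d^*d$ on these $B$. For each gauge component the eigenvalues are $\hat k^2$, with $k_i\in\frac\pi{\ell-1}\{0,\dots,\ell-2\}$ for $i\le3$ and multiplicity $\#\{i\le3:k_i\ne0\}$. They are at least $c\ell^{-2}$. For the normalized Gaussian weight $\exp(-\|dB\|^2/2e^2)$ and a matrix $M\ge0$,
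$$\mathbb E\exp\Big(-\frac{\langle B,MB\rangle}{2e^2}\Big)=\exp\big(-|X|\operatorname{Tr}g_X(M)\big).\tag{9}$$
Here $g_X\ge0$ is the corresponding Riemann sum for (6). It converges to $g$ uniformly on bounded sets.

Define the gauge-invariant core averages
$$s_j=\frac{\|\sigma_j\|_X^2}{|X|},\qquad y_j=\frac{\|q_j\cdot B\|_X^2}{2e^2|X|}.$$
A block is *calm* if the terms of $K$ in $\bar X$ sum to at most $\ell^4$. In a calm block $\|B\|\le Ce\ell^3$. Since $\big||\psi(x)|-|\psi(y)|\big|\le|(D_j\psi)_b|$, each $|\sigma_j|$ varies over $\bar X$ by at most $Ce\ell^3$.

Let $H_j=D_j^*D_j$ on $X$, with free boundary conditions. Whenever $\|B\|\le Ce\ell^3$,
$$H_j\ge\beta_j:=(1-\ell^{-1})\,2e^2y_j.\tag{10}$$
To see this, take $\|\psi\|^2=|X|$. We may assume $\|D_j\psi\|\le\|q_j\cdot B\|$, since otherwise the bound already holds. Then $|\psi|=1+O(e\ell^4)$, and the angles
$$\chi_b=\arg\big[\bar\psi(x)\exp(iq_j\cdot\theta_b)\psi(y)\big]$$
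are $O(e\ell^3)$. It follows that $\|D_j\psi\|^2\ge(1-\ell^{-1})\|\chi\|^2$. The forms $d\chi$ and $q_j\cdot dB$ are small and agree modulo $2\pi$, so they are equal. Thus $\chi-q_j\cdot B$ is closed, and $\|\chi\|\ge\|q_j\cdot B\|$. This proves (10).

When $B=0$, all but at most one of the eigenvalues of $H_j$ exceed $c\ell^{-2}$, for every $h$. The same holds after the $O(e\ell^3)$ perturbation by $B$. Subtracting $\beta_j=O(e^2\ell^3)$ from these eigenvalues reduces their product by at most a factor two. The lowest eigenvalue is controlled by (10). Therefore
$$\det(H_j-\beta_j+e^3)\ge ce^3\det(H_j+e^3)\ge ce^6\,{\det}'\Delta_X,\tag{11}$$
where $\Delta_X\ge0$ is the free Laplacian and the prime omits its zero mode. The last step uses the diamagnetic inequality $\det(H_j+e^3)\ge\det(\Delta_X+e^3)$ [19], which follows by expanding the logarithm in closed paths.

**Upper and lower bounds.** Let $Z_X^{\rm g}$ be the pure gauge partition function of $X$, and set
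$$A=Z_X^{\rm g}\,\big[(2\pi e^2)^{|X|-1}/{\det}'\Delta_X\big]^p.$$
This number is independent of $\mu$ and need not be evaluated. Let $S_X,K_X$ contain the terms of (1) within $X$. For a fixed nonempty closed set $\Sigma$ and a fixed $\mathbf t\in[0,\infty)^p$, we claim
$$\int_{K_X\le\ell^4,\ \mathbf s\in\Sigma}\exp\big(-S_X-|X|\,\mathbf t\cdot\mathbf y\big)\le A\exp\Big(-|X|\Big[\inf_{\Sigma}\big\{U_\mu(\mathbf s)+\operatorname{Tr}g(M(\mathbf s+\mathbf t))\big\}-o(1)\Big]\Big).\tag{12}$$

Indeed, the potential term is at least $|X|U_\mu(\mathbf s)$ by convexity. Divide the range of $\mathbf s$ into cubes of side $1/\ell$. On the cube with lower corner $\tilde{\mathbf s}$,
$$\frac{\langle\sigma_j,H_j\sigma_j\rangle}{2e^2}\ge\frac{\langle\sigma_j,(H_j-\beta_j+e^3)\sigma_j\rangle}{2e^2}+(1-\ell^{-1})|X|\tilde s_jy_j-\frac e2|X|(\tilde s_j+1).$$
Replace $U_\mu$ by its minimum on the cube and integrate over all $\sigma_j$, using (11). Then integrate over all $B$, using (9) with the matrix $M((1-\ell^{-1})\tilde{\mathbf s}+\mathbf t)$. Cubes outside a fixed bounded set are negligible, because $U_\mu$ grows quadratically. There are $O(\ell^p)$ other cubes, and fixed powers of $e$ and $\ell$ are absorbed in $o(1)$. This gives (12).

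The matching lower bound is
$$Z^{1/n^3}\ge A\exp\big(-|X|[\min V_\mu+o(1)]\big).\tag{13}$$
To obtain it, let $s$ minimize $v_\mu$. The gauge can be fixed separately in each core, because the wall links have Haar measure. Keep only $F=d\theta$, and apply Jensen's inequality with the following independent trial variables.

* In each core, $B$ has weight $\exp[-(\|dB\|^2+s\|B\|^2)/2e^2]$.
* In each core, $\sigma_j=\sqrt s+\xi_j+\zeta_j$. Here $\xi_j$ is constant, while $\zeta_j$ has sum zero and weight $\exp(-\|d\zeta_j\|^2/2e^2)$.
* The variables $h$, $\xi_j$, the wall links, and the wall values of $\sigma_j-\sqrt s$ are uniform in balls of radius $e^2$.

The normalized sine and cosine modes are bounded by $C|X|^{-1/2}$, and $\sum_{k\neq0}1/\hat k^2\le C|X|$. So each $B_b$ and $\zeta_j(x)$ has variance $O(e^2)$. On core links,
$$D_j\sigma_j=d\zeta_j+i\sqrt s\,q_j\cdot B+O(e^2)$$
in mean square, and the first two terms are uncorrelated. The mean of $S$ minus the Gaussian trial actions is therefore $|X|U_\mu(s,\dots,s)+O(e|X|+\ell^2)$ per block. The Gaussian normalizations give $A\exp(-r|X|g_X(s))$. The small balls cost $O(\ell^2\ln(1/e))$ in the exponent. This proves (13).

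**Rarity of bad blocks.** A calm block is *condensed* if $|\sigma_j(x)|^2\ge s_*-\eta$ for all $j$ and all $x\in\bar X$. It is *normal* if $|\sigma_j(x)|^2\le\eta$ for all such $j,x$, and also $y_j\ge y_0$ for all $j$. All other blocks, calm or not, are *bad*. Blocks are adjacent when they intersect, so a normal block is never adjacent to a condensed one.

For a block event $E$ invariant under the reflections of the block, put $\mathfrak z(E)=\mathbb P(E\text{ holds in every block})^{1/n^3}$. Reflection positivity implies [14] that $\mathfrak z$ is subadditive and that, for distinct blocks,
$$\mathbb P(E\text{ holds in }m\text{ given blocks})\le\mathfrak z(E)^m.\tag{14}$$
A bad block satisfies one of three conditions.

1. It is not calm. If this holds in every block, then $K\ge n^3\ell^4/4$. By (3), $\mathfrak z\le\exp(-c\ell^4)$.
2. It is calm, but $\mathbf s$ lies in neither $[0,\eta/2]^p$ nor $[s_*-\eta/2,\infty)^p$. There $V_\mu\ge\min V_\mu+c$, by compactness.
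3. It is calm, $\mathbf s\in[0,\eta/2]^p$, and some $y_i<y_0$.

In cases 2 and 3, drop the wall hopping terms and the constraints $dF=0$ outside the cores. Each wall variable then contributes at most a constant, and the cores decouple. In case 2, use (12) with $\mathbf t=0$. In case 3, bound the indicator of $y_i<y_0$ by $\exp[t_0|X|(y_0-y_i)]$. The resulting exponent per site is at least $g(wt_0)-t_0y_0-c_0/2=c_0/2$, whereas $\min V_\mu\le0$. Division by (13) yields
$$\mathfrak z(\text{bad})\le\epsilon:=\exp(-c\ell^3).\tag{15}$$
Subadditivity also gives $\mathfrak z(\text{calm})\ge1/2$. Hence (12) and (13) determine the pressure:
$$\mathcal P(\mu)=\frac{\ln A}{pN\ell^3}-\min_{s\ge0}v_\mu(s)+o(1).\tag{16}$$

**The discontinuity.** Smooth functions can converge to a function with a corner, so (16) alone does not prove a transition at $e>0$. For that we use the geometry of the bad blocks.

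The *filling* of a small connected cluster is the cluster together with the blocks it encloses. Fillings of distinct clusters are nested or nonadjacent. The blocks outside a filling and adjacent to it form a connected set [20]. Suppose every bad cluster $\mathcal C$ has fewer than $n/10$ blocks. Paths can then be diverted around the maximal fillings, so the complement of the fillings is connected. We call it the *sea*. It is entirely normal or entirely condensed, and it omits at most $\sum|\mathcal C|^3$ blocks.

At most $C^m$ connected sets of $m$ blocks contain a given block. By (14), a bad cluster of size at least $n/10$ has probability at most $n^3(C\epsilon)^{n/10}$. Expanding the product over clusters also gives
$$\Big\langle\prod_{|\mathcal C|\le n}\exp\frac{|\mathcal C|^3}{n^2}\Big\rangle\le\exp\Big[n^3\sum_{m\le n}(C\epsilon)^m\Big(\exp\frac{m^3}{n^2}-1\Big)\Big]\le\exp(C\epsilon n).$$
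So, outside probability $\exp(-c_eL)$, the sea exists and omits at most a fraction $1/\ell$ of the blocks. By (3) we may also assume that the volume average of $|\sigma_j|^4$ is at most $C\ln(1/e)$. The omitted blocks then contribute at most $(C\ln(1/e)/\ell)^{1/2}=o(1)$ to $\bar s$.

Let $\Omega_-$ be the event that the sea is normal and $\bar s\le2\eta$. Let $\Omega_+$ be the event that it is condensed and $\bar s\ge s_*-2\eta$. For large $L$ we have shown
$$\mathbb P(\Omega_-\cup\Omega_+)\ge1-\exp(-c_eL).\tag{17}$$

By the exponential Chebyshev inequality, $\bar s$ lies in any fixed neighborhood of $[\mathcal P'(\mu-),\mathcal P'(\mu+)]$, outside probability $\exp(-c_eL^3)$. Wherever $\mathcal P'$ exists in $I$, it must therefore avoid the interval $(2\eta,s_*-2\eta)$. By (16) and convexity, it is below this interval to the left of any fixed neighborhood of $\mu_*$, and above it to the right, once $e$ is small. Being monotone, it jumps across the interval at a single point $\mu_c$.

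Convexity and (16) also give $\limsup_{e\to0}\mathcal P'(\mu_c+)\le s_*$. Since $\eta$ was arbitrary,
$$\mu_c\to\mu_*,\qquad\mathcal P'(\mu_c-)\to0,\qquad\mathcal P'(\mu_c+)\to s_*\qquad(e\to0).\tag{18}$$
Furthermore, (17) holds with $\Omega_+$ alone when $\mu>\mu_c$, and with $\Omega_-$ alone when $\mu<\mu_c$.

**Confinement for $\mu>\mu_c$.** Form the angles $\chi_b$ from $\psi=\sigma_j$. The vorticity $(q_j\cdot F-d\chi)/2\pi$ is a closed integer two-form, with total flux $q_j\cdot Q/2\pi$. It vanishes on condensed blocks, where $F$ and $\chi$ are small. In a time slice it is dual to a union of closed loops. On $\Omega_+$ each loop lies within one filling and cannot wind around the torus. Hence $Q=0$ on $\Omega_+$, and for large $L$,
$$\sum_{\gamma\ne0}Z_\gamma/Z_0\le\exp(-c_eL).\tag{19}$$

**Convexity for $\mu<\mu_c$.** Take $e$ so small that $\mu_c\le\mu_*+\delta$. Summing differences of $|\psi|$ along a path gives
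$$\max_{\bar X}|\psi|\le|X|^{-1/2}\|\psi\|_X+C\ell^{1/2}\|D_j\psi\|_{\bar X}.$$
Hence $\|\psi\|^2_{\bar X}\le(1+C/\ell)\|\psi\|_X^2+C\ell^5\|D_j\psi\|_{\bar X}^2$. Sum this over normal blocks and apply (10) in their disjoint cores. For $\psi$ supported in normal blocks we obtain
$$\|D_j\psi\|^2\ge2e^2\,(y_0-o(1))\,\|\psi\|^2.\tag{20}$$
The gauge field thus supplies a mass term larger than the negative bare one.

Fix $\gamma\in\Gamma$ and write $u=(\theta,F)$. Let $u^\gamma$ be a static, purely spatial gauge field with $F=\gamma/L^2$ on every $(1,2)$ plaquette and $F=0$ on the others. The shift $u\mapsto u+u^\gamma$ preserves the a priori measure and adds $\gamma$ to $Q$. In a box of spatial side $l<L$, $u^\gamma$ is gauge equivalent to a potential of size $O(l/L^2)$.

Put $\mathcal H=\{x:|\sigma(x)|>1\}$, where $|\sigma|^2=\sum_j|\sigma_j|^2$. We call $(u,\mathcal H)$ the *environment*. Let $W(u,\mathcal H)$ be the scalar partition function restricted to $|\sigma|\le1$ off $\mathcal H$, and to $1<|\sigma|\le L^{1/12}$ on $\mathcal H$. Let $\nu$ be the corresponding probability measure with the off-diagonal hopping terms multiplied by $t\in[0,1]$. It is a nearest-neighbor Markov field.

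Partition $\Lambda$ into *cells* of full temporal extent and spatial side $R$, the power of two in $[e^{-2},2e^{-2})$. Distances between cells are measured in the maximum norm, in cell units. Let $z^+$ be the union of the 27 cells within distance one of $z$. Label $z$ *dirty* if $z^+$ meets a bad block. Otherwise label it normal or condensed, according to the common type of the blocks meeting $z^+$.

Set $\rho=\lceil\ln^2L\rceil$. An environment is *regular* if it admits a labeling with these properties:

1. Normal and condensed cells are never adjacent.
2. Every connected set of $m\ge\rho$ cells contains at most $m/2000$ dirty cells.
3. Connected sets of condensed cells have diameter less than $\rho$.
4. If $z$ is normal, then $z^+$ misses $\mathcal H$. Moreover $\|D_j\psi\|^2\ge2e^2(\mu_*+2\delta)\|\psi\|^2$ for $\psi$ supported in $z^+$, in each of the fields $u$ and $u\pm u^\gamma$.

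For large $L$, the labeling above has properties 1 and 4, by its definition and (20). Among $k$ cells, at least $k/C$ have neighborhoods meeting disjoint sets of blocks. So $k$ given cells are all dirty with probability at most $(CR^3\epsilon)^{k/C}$. Since $R^3\epsilon\to0$ as $e\to0$, property 2 fails with probability at most $CL^32^{-\rho}$. Property 3 holds on $\Omega_-$ unless some bad cluster has at least $\rho$ blocks. Together with (4), this gives, for large $L$,
$$\mathbb P\big(\text{the environment is regular and }\max|\sigma|\le L^{1/12}\big)\ge1-L^{-5}.\tag{21}$$

**Decay of boundary effects.** Fix a regular environment. The following estimates are uniform in $t$ and hold for $u$ and $u\pm u^\gamma$.

Let $z$ be normal. Condition $\nu$ in two ways on some set of other cells, with values that agree within $z^+$. We claim that the two laws of the field in $z$ have total variation distance at most
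$$\epsilon'=e^{-C}\exp(-c/e).\tag{22}$$
We may condition further on the outermost layer of sites of $z^+$, where $|\sigma|\le1$, and interpolate linearly between two sets of values there. By property 4, the action of the remaining variables has Hessian at least $2\delta$.

The Helffer-Sjöstrand formula [21] for a uniformly convex action states that
$$\operatorname{Cov}(f_1,f_2)=\big\langle\nabla f_1\cdot(\mathcal L+\mathrm{Hess})^{-1}\nabla f_2\big\rangle,$$
where $\mathcal L\ge0$ is the associated diffusion operator, acting on each component. Following Combes and Thomas [22], conjugate by $\exp(\alpha\,\mathrm{dist})$. This lowers the real part of $\mathcal L+\mathrm{Hess}$ by at most $8e^{-2}(\cosh\alpha-1)$, which is less than $\delta$ for $\alpha=e\sqrt\delta/3$. If the supports of $f_1,f_2$ are $l$ sites apart, it follows that
$$|\operatorname{Cov}(f_1,f_2)|\le\delta^{-1}\|\nabla f_1\|_\infty\|\nabla f_2\|_\infty\exp(-\alpha l).$$
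The constraints $|\sigma|\le1$ are limits of convex single-site potentials, so this bound holds with them too.

Given a function $|f|\le1$ of the field in $z$, let $f_1$ be its conditional expectation given all sites outside $z$. Let $f_2$ be the derivative of the action along the interpolation. The derivative of the mean of $f$ is $-\operatorname{Cov}(f_1,f_2)$. Both gradients are bounded by a power of $1/e$, and $l\ge R-4$. This proves (22).

We extend this across the other cells by a block form of disagreement percolation [23]. Let $\mathcal D$ consist of the cells within distance $5\rho$ of a cell $z_0$. Take two copies of $\nu$ in $\mathcal D$ with arbitrary boundary values, and declare the exterior cells *open*. Repeatedly choose an unsampled cell at distance exactly two from the open set. Sample it in both copies, using an optimal coupling of their conditional laws. Declare it open if the samples differ. An open normal cell of $\mathcal D$ is said to *fail*. By (22), $k$ given cells all fail with probability at most $(\epsilon')^k$.

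When the procedure stops, every cell at distance two from the open set carries equal values in the two copies. By the Markov property, all cells farther away can be sampled identically. A disagreement in $z_0^+$ therefore requires a chain of open cells, with steps of length two, from the exterior to within distance two of $z_0$.

Fill in the steps to form a path, ending at the outermost open cell of the chain in $\mathcal D$. By property 1, every noncondensed cell on it is within distance one of a dirty or failed cell. Divert the path around the condensed clusters, along their exterior boundaries. These boundaries are connected and dirty, and by property 3 the endpoints move by at most $\rho$. We obtain a self-avoiding path of $\rho$ cells, each within distance one of a dirty or failed cell.

The neighborhood of this path is connected and has between $\rho$ and $27\rho$ cells. At least $\rho/27$ of them are dirty or failed. By property 2, at least $\rho/50$ have failed. The probability of this is at most
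$$C\rho^3\,26^\rho\,2^{27\rho}(\epsilon')^{\rho/50}\le\exp(-\rho)$$
for small $e$. If $\nu^{\mathcal D}$ denotes the measure in $\mathcal D$ with zero boundary values, we conclude that
$$|\nu(f)-\nu^{\mathcal D}(f)|\le2\|f\|_\infty\exp(-\rho)\qquad\text{for }f\text{ depending only on }z_0^+.\tag{23}$$

**Deconfinement for $\mu<\mu_c$.** At $t=0$ the scalar partition function does not depend on $u$. Thus
$$\ln W(u,\mathcal H)=\mathrm{const}(\mathcal H)+\int_0^1dt\sum_b\nu(O_b),\qquad O_b=\frac1{e^2}\sum_j\operatorname{Re}\big[\bar\sigma_j(x)\exp(iq_j\cdot\theta_b)\sigma_j(y)\big].$$
By (23), each $\nu(O_b)$ may be replaced by $\nu^{\mathcal D}(O_b)$, with $\mathcal D$ centered at $b$. The total error is smaller than any power of $1/L$.

The local expectation is gauge invariant. In $\mathcal D$ we may therefore replace $u^\gamma$ by a potential of size $C_e\rho/L^2$. The second derivative of $\nu^{\mathcal D}(O_b)$ in this direction is a sum of at most $C_e\rho^6$ cumulants of order at most three. Each entry is bounded by $C_eL^{1/6}$, and each cumulant carries two factors of the potential. The second derivative is thus at most $C_e\rho^8L^{-7/2}$. Summing over the links gives
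$$\big|\ln W(u+u^\gamma,\mathcal H)+\ln W(u-u^\gamma,\mathcal H)-2\ln W(u,\mathcal H)\big|\le C_e\rho^8L^{-1/2}.\tag{24}$$

If $Q=0$, either shift raises the Maxwell action by exactly $N|\gamma|^2/(2e^2L)$. Apply the arithmetic-geometric mean inequality to the two shifted weights, and integrate over the regular environments with $Q=0$. By (21) and (24),
$$\tfrac12(Z_\gamma+Z_{-\gamma})\ge\big(1-C_e\rho^8L^{-1/2}\big)\big(Z_0-L^{-5}Z\big).$$
Together with (5), this proves
$$\lim_{L\to\infty}Z_\gamma/Z_0=1.\tag{25}$$

## IV. Analytical Results

Equations (16), (18), (19) and (25) establish the following.

**Theorem.** *Consider Model A or B, with any $N\ge2$ and any $\kappa>0$. Let $\mu_*$ and $s_*>0$ be the minimum and the minimizer in (8), and let $I$ be a compact interval with $\mu_*$ in its interior. There is $e_0>0$ such that, for every $0<e<e_0$, a point $\mu_c\in I$ has these properties.*

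1. *The pressure is not differentiable at $\mu_c$, so the condensate $\lim_L\langle\bar s\rangle$ jumps there.*
2. *For $\mu\in I$ above $\mu_c$ and every $\gamma\ne0$, the string tension $\liminf_L[-(T/L)\ln(Z_\gamma/Z_0)]$ is strictly positive.*
3. *For $\mu\in I$ below $\mu_c$ and every $\gamma$, the flux free energy $-T\ln(Z_\gamma/Z_0)$ tends to zero.*

*As $e\to0$, the pressure obeys (16), $\mu_c\to\mu_*$, and the condensates on the two sides of $\mu_c$ tend to $0$ and $s_*$.*

The transition is thermal. With $2\cosh E=2+s+\sum_{i\le3}4\sin^2(k_i/2)$, the Matsubara sum gives
$$g'(s)=\frac32\int\frac{d^3k}{(2\pi)^3}\,\frac{\coth(NE/2)}{2\sinh E}.\tag{26}$$
Hence $\mu_*$ decreases strictly with $N$. Fix bare parameters with $\mu_*(N+1)<\mu<\mu_*(N)$ and take $e$ small. The same theory then confines at $T=1/((N+1)a)$ and is deconfined at $T=1/(Na)$.

The cutoff can be removed from the limiting formulas. Restore $a$, and split (26) into a vacuum part, with $\coth$ replaced by $1$, and a thermal remainder. As $a\to0$ at fixed $T$, dominated convergence shows that the remainder tends to $3J'(s)$, where
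$$J(s)=\frac T{2\pi^2}\int_0^\infty dk\,k^2\ln\Big[1-\exp\Big(-\frac{\sqrt{k^2+s}}T\Big)\Big].$$
The vacuum part of $g'''$ tends to $3/(32\pi^2s)$ and is bounded by $C/s$.

Choose $\kappa(a)$ and $\mu(a)$, independently of $T$, so that the vacuum potential satisfies $v'(m^2)=0$ and $v''(m^2)=3\lambda/32\pi^2$. These conditions define the renormalized mass $m$ and coupling $\lambda$. They give $\kappa(a)>0$, because $g''<0$. Integrating, we find that $v(s)/(ws)$ converges uniformly on bounded sets to
$$\Phi(s,T)=\frac3{64\pi^2}\Big[\big(\hat\lambda-\tfrac32\big)(s-2m^2)-m^2+s\ln\frac s{m^2}\Big]+3\,\frac{J(s)-J(0)}s,\qquad\hat\lambda=\frac\lambda w.\tag{27}$$
By convexity, the minima and minimizers converge as well.

The function $\min_s\Phi$ increases strictly with $T$ and tends to infinity. At $T=0$ it equals $-\frac{3m^2}{64\pi^2}[\exp(\frac12-\hat\lambda)+2\hat\lambda-2]$. For positive $\hat\lambda$ this is negative exactly when $\hat\lambda>1/2$, which is the Linde-Weinberg bound [24]. In that range the equation
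$$\min_{s>0}\Phi(s,T_d)=0\tag{28}$$
has a unique solution. Given $T\ne T_d$, take a sufficiently fine lattice and then sufficiently large $\alpha_s$. By the theorem, the full theory confines if $T<T_d$ and is deconfined if $T>T_d$.

For large $\hat\lambda$, the high-temperature expansion of $J$ [25] gives
$$\Phi=\frac3{64\pi^2}\big[\lambda_Ts-2(\hat\lambda-1)m^2\big]+\frac{T^2}8-\frac{T\sqrt s}{4\pi}+O\Big(\frac{s^2}{T^2}\Big),$$
where $\lambda_T=\hat\lambda+\ln(16\pi^2T^2/m^2)-2\gamma_E$ and $\gamma_E$ is Euler's constant. Minimizing over $\sqrt s$, with $\lambda_T$ evaluated at $T_d$, we obtain
$$T_d^2=\frac{3(\hat\lambda-1)m^2}{4\pi^2}\Big[1-\frac8{3\lambda_T}+O(\hat\lambda^{-4})\Big]^{-1},\qquad\sqrt{s_*}=\frac{8\pi T_d}{3\lambda_T}\big[1+O(\hat\lambda^{-3})\big].\tag{29}$$
These expressions have the familiar one-loop form. The new statement is that they are limits of the exact transition data. The quantity $\sqrt s$, which Ref. [3] identifies with the vector glueball mass, remains nonzero as $T$ rises to $T_d$.

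The theorem also distinguishes the two $SU(3)$ Lagrangians. In Model B all color-electric fluxes are released at one point. The theory of Ref. [3] factorizes, and each of its sectors has its own transition. In (28) we have $s_*<m^2$, because $J'>0$ and the vacuum potential increases beyond $m^2$. So $\partial\Phi/\partial\hat\lambda<0$ at the minimum, and $T_d/m$ increases strictly with $\lambda$. If the renormalized parameters obey the relations $m'=m$ and $\lambda'=\lambda/3$ of Ref. [3], and both sectors confine at $T=0$, then the $\lambda_8$ sector deconfines first. By (29), the ratio of the two temperatures tends to $\sqrt3$ at large $\lambda$.

## V. Summary and Conclusions

The first-order deconfinement transition of dual QCD, previously inferred from one-loop potentials, has been proved for the full lattice functional integral at large $\alpha_s$. It occurs for every temporal extent and every positive quartic coupling. The jump of the monopole condensate and the loss of the string tension take place at exactly the same point, with no intermediate phase. Both come from the shift (10) of the lowest scalar level by the fluctuating dual gauge field. This shift produces the barrier between the two phases and also stabilizes the deconfined one.

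The result has three limitations. The threshold $e_0$ has not been estimated, so no claim is made for the values $\alpha_s=0.22$–$0.25$ used in Ref. [3]. Some restriction on the couplings is expected, since simulations find a continuous transition in the type II regime [7,8]. The threshold also depends on $N$, so Eqs. (27)–(29) refer to the limits $L\to\infty$, $\alpha_s\to\infty$ and $a\to0$, taken in that order. Finally, the theorem concerns the thermodynamics of the dual theory, and does not address its glueball spectrum or its derivation from Yang-Mills theory.
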